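\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ver}{\mathrm{Ver}_p}
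\newcommand{\Rp}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uEnd}{\underline{\operatorname{End}}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Enveloping Algebras in the Verlinde Category]
{Reduced Enveloping Algebras in the Verlinde Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that semisimplification carries the enveloping algebra of a
restricted Lie algebra to the enveloping algebra of a Lie algebra in the
Verlinde category $\Ver$, up to a central polynomial factor. In
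particular, all reduced enveloping superalgebras of $\gl(m|n)$ and
$\osp(m|2n)$ are recovered from ordinary Lie algebras. We then prove a
Kac-Weisfeiler theorem in $\Ver$ for the semisimplifications of reductive
Lie algebras, with arbitrary $p$-characters. Fractional powers of $p$
appear in it. The bound is attained for all classical Lie algebras in
$\Ver$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Consider the Lie algebra of a reductive group over an algebraically
closed field $K$ of characteristic $p>2$. Kac and Weisfeiler \cite{KW}
conjectured that $p^{d/2}$ divides the dimension of each module with
$p$-character $\chi$, where $d$ is the dimension of the coadjoint orbit
of $\chi$. Under the standard hypotheses on the group this was proved by
Premet \cite{Pr1}, and Premet and Topley \cite{PT} showed that the bound
is attained.

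Wang and Zhao \cite{WZ} obtained a counterpart for basic classical Lie
superalgebras, in which the even directions of the orbit contribute a
power of $p$ and the odd directions a power of $2$. They drew attention
to this mixture of two primes. They also suggested that the modular
representations of Lie superalgebras and of Lie algebras might be linked
by a duality. In this paper we give such a link for all $p$-characters,
and we find the general law of which the two divisibilities are the
extreme cases.

\subsection{}

In characteristic $p$, vector spaces and superspaces lie inside a larger
symmetric tensor category, the {\em Verlinde category} $\Ver$. It has
simple objects $L_1,\ldots,L_{p-1}$, of which $L_1$ is the even line and
$L_{p-1}$ is the odd line. By Coulembier, Etingof and Ostrik \cite{CEO},
every Frobenius exact symmetric tensor category of moderate growth has a
fiber functor to $\Ver$. So for such categories Lie theory takes place in
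$\Ver$, just as it takes place in superspaces in characteristic zero.

The category $\Ver$ is the semisimplification of the category of vector
spaces with an operator $\partial$ such that $\partial^p=0$. The
semisimplification functor $\Phi$ turns an ordinary Lie algebra $\h$ with
a derivation $\partial$ into a Lie algebra $\g=\Phi(\h)$ in $\Ver$. In
this way one obtains $\gl(X)$, $\so(X)$ and $\spp(X)$ for $X\in\Ver$. For
instance,
\[
\gl(m|n)=\Phi(\gl_{m+n(p-1)}),\qquad \osp(m|2n)=\Phi(\so_{m+2n(p-1)}).
\]
Most of the exceptional Lie superalgebras of characteristics $3$ and $5$
arise likewise (Kannan \cite{Ka}). For the foundations of Lie theory in
$\Ver$ see \cite{E1, ACE}. Highest weight modules are studied in
\cite{Ve, ACE}. To our knowledge, general $p$-characters have not been
treated.

\subsection{}

Our first result describes the effect of $\Phi$ on enveloping algebras.

\begin{thmA}
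Let $\h$ be a restricted Lie algebra with a restricted derivation
$\partial$ such that $\partial^p=0$, and let $\g=\Phi(\h)$. Then
\[
\Phi(U(\h))\cong U(\g)\otimes K[t_1,\ldots,t_r],
\]
where $r$ is the number of Jordan blocks of $\partial$ of size $>1$. If
$(\h,\partial)$ is faithful in the sense of Section~\ref{sec:faithful},
then the nonzero fibers of $\Phi(U(\h))$ over the $p$-center of $U(\h)$
are precisely the reduced enveloping algebras $U_\chi(\g)$.
\end{thmA}

Faithfulness holds when $\g$ has trivial center, and it holds in the two
examples displayed above. Theorem~A is not an equivalence of module
categories. What it provides is a way to transfer theorems: any
$\partial$-equivariant description of $U(\h)$ that is valid after a flat
extension of the $p$-center yields a description of $U_\chi(\g)$.

\subsection{}

The size of an object of $\Ver$ is measured by its Frobenius-Perron
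dimension, which lies in the ring $\mathcal O=\Z[2\cos(\pi/p)]$. This
ring has a unique prime ideal $\wp$ over $p$, and $\wp^{(p-1)/2}=(p)$.
Given a $p$-character $\chi$ of $\g$ with centralizer $\g_\chi$, write
\[
\g/\g_\chi\cong\bigoplus_{n=1}^{p-1}L_n^{\oplus d_n},\qquad
a=\frac14\sum_{n\text{ odd}}(p-n)d_n,\qquad b=\sum_{n\text{ even}}d_n.
\]
The object $\g/\g_\chi$ is symplectic, so it has a reduced Weyl algebra
$\Ab(\g/\g_\chi)$. This algebra has a smallest module $S_\chi$, given
explicitly by \eqref{eq:SV}.

\begin{thmB}
Let $\h$ be $\gl_N$, $\so_N$, $\spp_N$, or an exceptional simple Lie
algebra in good characteristic. Let $e\in\h$ satisfy $e^{[p]}=0$, put
$\partial=\ad e$ and $\g=\Phi(\h)$. For every $p$-character $\chi$ of
$\g$ there is an algebra $W_\chi(\g)$ such that
\[
U_\chi(\g)\cong \Ab(\g/\g_\chi)\otimes W_\chi(\g).
\]
Hence every $U_\chi(\g)$-module $M$ has the form $S_\chi\otimes M'$ as an
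object of $\Ver$, and $\FP M$ is divisible by
$\wp^{a}\,2^{\lceil b/2\rceil}$.
\end{thmB}

Thus a pair of summands $L_n$ with $n$ odd contributes $p^{(p-n)/(p-1)}$,
and a pair of summands with even indices contributes $2$, up to units. The
case in which only $L_1$ occurs is the divisibility of Premet. The case in
which only $L_1$ and $L_{p-1}$ occur is that of Wang and Zhao. Theorem~B
also gives new information on ordinary modules. It constrains the Jordan
type of $e$ on any $\h$-module whose $p$-character is centralized by $e$
(Corollary~\ref{cor:Jordan}).

\begin{thmC}
If $\g$ is $\gl(X)$, $\so(X)$ or $\spp(X)$ for some $X\in\Ver$, then for
every $\chi$ the object $S_\chi$ carries the structure of a
$U_\chi(\g)$-module.
\end{thmC}

For ordinary Lie algebras this is contained in \cite{PT}, and for
$\gl(m|n)$ it is due to Zeng and Shu \cite{ZS}. We do not prove that the
bound is attained for exceptional $\h$, and Theorem~B does not cover bad
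primes. Nor do we determine the dimensions of all the simple modules.

\subsection{}

In Section~\ref{sec:basics} we compute the semisimplification of a
symmetric algebra and describe the Weyl algebras in $\Ver$. The first
computation is an infinitesimal form of the periodicity theorem of
Almkvist and Fossum \cite{AF}. The Weyl algebras were studied by Etingof
\cite{E2}.

Theorem~A is proved in Section~\ref{sec:transfer}. It resembles the
behavior of enveloping algebras under the Duflo-Serganova functor
\cite{DS}. Here, however, symmetrization is not available in degrees
$\geq p$, and the $p$-center takes its place.

In Section~\ref{sec:conical} we prove the decomposition of Theorem~B for
an arbitrary restricted Lie algebra in $\Ver$, provided that $\chi$ is
conjugate to its nonzero multiples. The argument combines a deformation in
the spirit of Premet-Skryabin \cite{PS} and Zhao \cite{Zh} with the idea
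of splitting off a Weyl algebra (compare \cite{Pr2, Lo}).

In Section~\ref{sec:reduction} we reduce general $p$-characters to this
case. The usual reduction proceeds one root vector at a time, and root
vectors need not exist in $\Ver$. Instead we use the Conze embedding
\cite{Co} to spread the theorem of Friedlander and Parshall \cite{FP} over
an \'etale extension of the $p$-center, and then apply Theorem~A.

In Section~\ref{sec:minimal} we prove Theorem~C by quantizing the
construction of Kraft and Procesi \cite{KP} in $\Ver$. For complex Lie
algebras such a quantization was carried out by Brylinski \cite{Br}.

\subsection{}

Throughout, $K$ is algebraically closed of characteristic $p>2$. Lie
algebras, and modules over reduced enveloping algebras, have finite
length. Infinite direct sums are allowed for objects such as $U(\g)$.

For $Y\in\Ver$ we put $Y_0=\Hom(\one,Y)$, an ordinary vector space, and
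$\uEnd(Y)=Y\otimes Y^*$. We identify $Y_0^*$ with $\Hom(Y,\one)$. A
multilinear formula such as $yy'-y'y=[y,y']$ stands for the corresponding
identity between morphisms, with the symmetry inserted where factors are
permuted. The least integer $\geq c$ is denoted by $\lceil c\rceil$.

\section{Basic results for restricted Lie algebras in $\Ver$}
\label{sec:basics}

\subsection{The Verlinde category}

We refer to \cite{Os, EO, Ka} for the facts recalled here. Let $\Rp$ be
the category of $K[\partial]/(\partial^p)$-modules, with $\partial$ acting
on tensor products by the Leibniz rule. Each object is a direct sum of
Jordan blocks $J_1,\ldots,J_p$. The functor $\Phi:\Rp\to\Ver$ is
$K$-linear and symmetric monoidal. It commutes with direct limits, and it
is full on finite-dimensional objects. One has $\Phi(J_n)=L_n$, where
$L_p=0$, and
\begin{equation}\label{eq:mult}
\Hom(L_n,\Phi M)=\frac{\ker\partial\cap\partial^{n-1}M}
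{\ker\partial\cap\partial^{n}M},\qquad 1\le n\le p-1.
\end{equation}
The category $\Ver$ is semisimple, but $\Phi$ is not exact.

We write $\one=L_1$ and $\Pi=L_{p-1}$. Then $\Pi\otimes L_n\cong L_{p-n}$,
and the symmetry on $\Pi\otimes\Pi$ is $-1$. The objects $J_n$ and $L_n$
carry nondegenerate forms, which are symmetric for $n$ odd and
skew-symmetric for $n$ even. The Frobenius-Perron dimension is additive
and multiplicative, with $\FP L_n=\sin(n\pi/p)/\sin(\pi/p)\geq 1$.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item[(a)] Let $f:M\to N$ be a surjection of finite-dimensional objects of
$\Rp$. If $\Phi(f)$ is surjective, then $f$ splits.
\item[(b)] Let a commutative $K$-algebra $Z$ act on $M$ by endomorphisms
in $\Rp$, and let $Z'$ be a flat commutative $Z$-algebra. Then
$\Phi(M)\otimes_ZZ'\cong\Phi(M\otimes_ZZ')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $N=N'\oplus N''$, where $N''$ is projective and $N'$ has no
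summand $J_p$. Let $f':M\to N'$ be the first component of $f$. By fullness
there is $s':N'\to M$ with $\Phi(f's')=\mathrm{id}$. The kernel of $\Phi$
on $\End(N')$ is the radical, so $f's'$ is invertible. The inclusion of
$N''$ lifts to a map $s'':N''\to M$. Now $f\circ(s',s'')$ is triangular
with invertible diagonal entries.

(b) All the operations in \eqref{eq:mult} commute with flat base change.
\end{proof}

\subsection{Symmetric algebras}

For $M\in\Rp$ the algebra $\Phi(S(M))$ is commutative and contains
$\Phi M$. So there is a natural map $S(\Phi M)\to\Phi(S(M))$. It is
bijective in degrees $k<p$, where $S^k$ is cut out of the tensor power by
an idempotent. For $x\in M$, the element $x^p\in S(M)$ is killed by
$\partial$, so it has an image in $\Phi(S(M))_0$.

\begin{lemma}\label{lem:sym}
Let $2\le n\le p$, and let $y$ be a generator of $J_n$. Then $S^kL_n=0$
for $k>p-n$, and the natural map
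\[
S(L_n)\otimes K[y^p]\longrightarrow\Phi(S(J_n))
\]
is an isomorphism. For $x\in\partial J_n$, the image of $x^p$ in
$\Phi(S(J_n))$ is zero.
\end{lemma}

The vanishing of $S^kL_n$ is known \cite{EOV}.

\begin{proof}
Put $R_n=S(J_n)/(y^p)$, also for $n=1$, and let $R_n^k$ be its component
of degree $k$. For $n\ge 2$, multiplication by $\partial^{n-1}y$ gives an
exact sequence in $\Rp$:
\begin{equation}\label{eq:R}
0\longrightarrow R_n^{k-1}\longrightarrow R_n^k\longrightarrow
R_{n-1}^k\longrightarrow 0.
\end{equation}
Projective objects of $\Rp$ are injective. So if two terms of
\eqref{eq:R} are projective, then so is the third.

We first show, by descending induction on $n\geq2$, that $S^{p-n+1}J_n$ is
projective. For $n=p$ this is clear. Suppose that it holds for some
$n\ge3$, and put $k=p-n+2<p$. Then $S^kJ_n$ is projective, being a summand
of $S^{k-1}J_n\otimes J_n$. By \eqref{eq:R}, $S^kJ_{n-1}$ is projective as
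well.

Next, $R_n^k$ is projective whenever $k>p-n$. For $n=1$ it is zero. For
$n\geq2$ and $k=p-n+1$ this has just been shown. The other cases follow
from \eqref{eq:R} by induction on $n$ and $k$.

It follows that $\Phi(S^kJ_n)=S^kL_n=0$ for $p-n<k<p$, and so $S^kL_n=0$
for all $k>p-n$. For $k\geq p$ the injection $y^p:S^{k-p}J_n\to S^kJ_n$
has a projective cokernel, so it becomes an isomorphism under $\Phi$. This
proves the first two assertions.

In particular $\Phi(S^pJ_n)=\one$ is spanned by $y^p$. The map
$S^pJ_n\to S^p(J_n/\partial J_n)=K$ is nonzero on $y^p$ and kills $x^p$
for $x\in\partial J_n$. This gives the last assertion.
\end{proof}

For $Y\in\Ver$ of finite length put $\Sb(Y)=S(Y)/(y^p: y\in Y_0)$. Then
$\Sb(Y\oplus Y')=\Sb(Y)\otimes\Sb(Y')$, and
$\Sb(L_n)=\bigoplus_{k\le p-n}S^kL_n$ for every $n$. So $\Sb(Y)$ has
finite length.

\subsection{Reduced enveloping algebras}

Following \cite{E1, ACE}, a {\em Lie algebra} in $\Ver$ is an object $\g$
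with a skew-symmetric bracket that satisfies the Jacobi identity and has
the PBW property $S(\g)\cong\gr U(\g)$.

\begin{definition}
A Lie algebra $\g$ in $\Ver$ is {\em restricted} if it is equipped with a
map $y\mapsto y^{[p]}$ on $\g_0$ such that $\xi(y):=y^p-y^{[p]}$ is
central in $U(\g)$ and is $p$-semilinear in $y$. For a {\em $p$-character}
$\chi\in\g_0^*$, the {\em reduced enveloping algebra} is
\[
U_\chi(\g)=U(\g)/(\xi(y)-\chi(y)^p: y\in\g_0).
\]
\end{definition}

For Lie algebras and Lie superalgebras these are the usual notions. The
symbol of $\xi(y)-\chi(y)^p$ is $y^p$, and $S(\g)$ is free over the
subalgebra generated by these $p$th powers. Therefore
\begin{equation}\label{eq:pbw}
\gr U_\chi(\g)\cong\Sb(\g).
\end{equation}

\subsection{Reduced Weyl algebras}

Let $V=\bigoplus_n L_n^{\oplus d_n}$ be a {\em symplectic} object, that
is, one with a nondegenerate skew-symmetric form $\omega$. The
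multiplicity space of $L_n$ is symplectic for $n$ odd and orthogonal for
$n$ even. So $V$ is an orthogonal sum of objects $L_n\oplus L_n^*$ with
$n$ odd and objects $L_n$ with $n$ even. In particular $(V,\omega)$ is
determined up to isomorphism by the numbers $d_n$. Put
\[
\Ab(V)=T(V)/\big(vv'-v'v-\omega(v,v');\ v^p\text{ for }v\in V_0\big).
\]
Orthogonal sums go to tensor products, and $\gr\Ab(V)$ is a quotient of
$\Sb(V)$. The algebra $Q=\Ab(\Pi)=\one\oplus\Pi$ is the Clifford
superalgebra on one generator. It satisfies
$Q\otimes Q\cong\uEnd(\one\oplus\Pi)$.

The following description is essentially that of Etingof \cite{E2}. We
include a short proof.

\begin{lemma}\label{lem:weyl}
\begin{enumerate}
\item[(a)] $\Ab(Y\oplus Y^*)\cong\uEnd(\Sb(Y))$ for every $Y$ of finite
length.
\item[(b)] For $n$ even there is an object $\Sigma_n$ with
$\Ab(L_n)\cong\uEnd(\Sigma_n)\otimes Q$. As an object, this algebra is
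isomorphic to $S(L_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $Y$ is simple. Let $Y$ act on $\Sb(Y)$ by
multiplication and $Y^*$ by derivations. Consider the maps
\[
\Sb(Y)\otimes\Sb(Y^*)\longrightarrow\Ab(Y\oplus Y^*)\longrightarrow
\Sb(Y)\otimes\Sb(Y)^*.
\]
The first is surjective. The operators in $S^kY^*$ kill $S^jY$ for $j<k$,
and they pair perfectly with $S^kY$ since $k<p$. So the composite is
triangular with invertible diagonal, and both maps are isomorphisms.

(b) Put $m=p-n$, which is odd. The Clifford algebra $C=C^+\oplus C^-$ of
$J_m$ is an algebra in $\Rp$. As $m<p$, antisymmetrization identifies it
with $\Lambda(J_m)$. We have $C^-=C^+c$ for a central element $c$ with
$c^2=1$ and $\partial c=0$. Also $C^+=\End(\Sigma)$ is a matrix algebra.
On it $\partial$ is the commutator with an operator whose $p$th power is a
scalar. After subtracting a scalar from this operator we get
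$\Sigma\in\Rp$. Put $\Sigma_n=\Phi(\Sigma)$.

The symmetry on $\Pi\otimes\Pi$ is $-1$. So the Clifford relation for
$L_m$ becomes the Weyl relation for the subobject $L_m\otimes\Pi\cong L_n$
of $\Phi(C)\otimes Q$. This subobject generates the subalgebra
\[
\Phi(C^+)\oplus\big(\Phi(C^-)\otimes\Pi\big)\cong\uEnd(\Sigma_n)\otimes Q.
\]
As an object this is $\bigoplus_k\Lambda^k(L_m)\otimes\Pi^{\otimes k}
=S(L_n)$. Hence the surjection from $\Ab(L_n)$ onto it is an isomorphism.
\end{proof}

With $a=\frac14\sum_{n\text{ odd}}(p-n)d_n$ and
$b=\sum_{n\text{ even}}d_n$, define
\begin{equation}\label{eq:SV}
S_V=\bigotimes_{n\text{ odd}}\Sb(L_n)^{\otimes d_n/2}\ \otimes
\bigotimes_{n\text{ even}}\Sigma_n^{\otimes d_n}\ \otimes\
(\one\oplus\Pi)^{\otimes\lceil b/2\rceil}.
\end{equation}

\begin{proposition}\label{prop:weyl}
Let $A=\Ab(V)$.
\begin{enumerate}
\item[(a)] As an object, $A\cong\Sb(V)$. The object $S_V$ is an
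$A$-module, and every $A$-module is isomorphic to $S_V\otimes M'$ for some
$M'\in\Ver$.
\item[(b)] The category of $A$-bimodules is semisimple. For any algebra
homomorphism $A\to B$, multiplication gives an isomorphism
$A\otimes B^A\cong B$, where $B^A$ is the centralizer of $A$.
\item[(c)] The number $\FP S_V$ generates the ideal
$\wp^a\,2^{\lceil b/2\rceil}$ of $\mathcal O$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:weyl}, $A\cong\uEnd(S_V)$ if $b$ is even. If $b$ is odd,
then $A\cong\uEnd(Y)\otimes Q$ with $S_V=Y\otimes Q$. Tensoring with $\Pi$
interchanges the $L_n$ with $n$ odd and those with $n$ even, so every
$Q$-module is free. This gives (a).

In both cases $A$ is an Azumaya algebra, that is,
$A\otimes A^{op}\cong\uEnd(A)$. So $M'\mapsto A\otimes M'$ is an
equivalence from $\Ver$ to the category of $A$-bimodules, with inverse
$M\mapsto M^A$. This gives (b).

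For (c), put $q=e^{\pi i/p}$ and $m=p-n$. The object $\Lambda^k(J_m)$ is
the restriction of a tilting $SL_2$-module. For such a module,
$\FP\circ\,\Phi$ is the value of its character at $q$. Since
$S^kL_n=\Lambda^k(L_m)\otimes\Pi^{\otimes k}$, we obtain
\[
\FP\Sb(L_n)=\prod_{j=0}^{m-1}(1+q^{m-1-2j}).
\]
Grouping the conjugate factors and using Lemma~\ref{lem:weyl}(b), we find
\begin{align*}
\FP\Sb(L_n)&=\prod_{j=(n+1)/2}^{(p-1)/2}4\sin^2\frac{j\pi}{p}
&&(n\text{ odd}),\\
\FP\Sigma_n&=\prod_{j=1}^{(p-n-1)/2}2\cos\frac{j\pi}{p}
&&(n\text{ even}).
\end{align*}
Each $4\sin^2(j\pi/p)$ generates $\wp$, and each $2\cos(j\pi/p)$ is a
cyclotomic unit.
\end{proof}

\subsection{The KW Property}

Let $\g$ be a restricted Lie algebra in $\Ver$ and let $\chi\in\g_0^*$.
The {\em centralizer} $\g_\chi$ is the radical of the form
$\chi([y,y'])$ on $\g$. Thus $\g/\g_\chi$ is symplectic, and we write
$S_\chi=S_{\g/\g_\chi}$.

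\vspace{.2cm}

{\noindent\bf KW Property.} {\em There is an algebra $W_\chi(\g)$,
isomorphic to $\Sb(\g_\chi)$ as an object, such that
$U_\chi(\g)\cong\Ab(\g/\g_\chi)\otimes W_\chi(\g)$.}

\vspace{.2cm}

By Proposition~\ref{prop:weyl}, the KW Property implies that every
$U_\chi(\g)$-module has the form $S_\chi\otimes M'$. It therefore implies
the divisibility stated in Theorem~B. If $\g$ is a Lie superalgebra, then
$S_\chi$ is a superspace of dimension
$p^{d_1/2}\,2^{\lceil d_{p-1}/2\rceil}$, which is the number occurring in
\cite{WZ}.

\section{The semisimplification of enveloping algebras}
\label{sec:transfer}

\subsection{The universal enveloping algebra}

Let $\h$ be an ordinary restricted Lie algebra. Let $\partial$ be a
derivation of $\h$ with $\partial^p=0$ which is {\em restricted}, that is,
$\partial(x^{[p]})=(\ad x)^{p-1}\partial x$ for all $x$. An example is
$\partial=\ad e$ with $e^{[p]}=0$. Then $U(\h)$ is an algebra in $\Rp$.
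Its $p$-center $Z$, generated by the elements $\xi(x)$, is killed by
$\partial$. So $Z$ maps to the center of $\Phi(U(\h))$.

Put $\g=\Phi(\h)$. It inherits a skew-symmetric bracket satisfying the
Jacobi identity. Fix a decomposition of $\h$ into Jordan blocks. Let
$\h_1$ be the sum of the blocks of size one, and let $y_1,\ldots,y_r$ be
generators of the other blocks. Thus
\begin{equation}\label{eq:h}
\h=\h_1\oplus\bigoplus_iKy_i\oplus\partial\h .
\end{equation}
The image in $\g_0$ of an element $x\in\ker\partial$ is denoted by
$\bar x$. The map $x\mapsto\bar x$ identifies $\h_1$ with $\g_0$.

\begin{theorem}\label{th:U}
The object $\g$ is a restricted Lie algebra in $\Ver$, with
$\bar x^{[p]}=\overline{x^{[p]}}$ for $x\in\h_1$. The homomorphism
\[
\psi:U(\g)\otimes K[t_1,\ldots,t_r]\longrightarrow\Phi(U(\h))
\]
which is the natural map on $\g$ and sends $t_i$ to $\xi(y_i)$ is an
isomorphism.
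\end{theorem}

\begin{proof}
Give $t_i$ degree $p$. By Lemma~\ref{lem:sym}, applied to each Jordan
block, there is an isomorphism of graded algebras
\begin{equation}\label{eq:grpsi}
S(\g)\otimes K[t_1,\ldots,t_r]\xrightarrow{\ \sim\ }\Phi(S(\h)),\qquad
t_i\mapsto y_i^p.
\end{equation}

Let $U^{\le k}$ be the PBW filtration of $U(\h)$, and let
$\pi_k:U^{\le k}\to S^k\h$ be the symbol map. For $j+p\sum_ic_i=k$,
consider the morphism
\[
\h^{\otimes j}\longrightarrow U^{\le k},\qquad
x_1\otimes\cdots\otimes x_j\mapsto x_1\cdots x_j\prod_i\xi(y_i)^{c_i}
\]
in $\Rp$. Compose these morphisms with $\pi_k$ and apply $\Phi$. By
\eqref{eq:grpsi}, their images together span $\Phi(S^k\h)$. So
$\Phi(\pi_k)$ is surjective, and $\pi_k$ splits in $\Rp$ by
Lemma~\ref{lem:Phi}(a).

Hence the objects $\Phi(U^{\le k})$ form an exhaustive filtration of
$\Phi(U(\h))$, with associated graded algebra $\Phi(S(\h))$. The map
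$\psi$ is filtered. The composite
\[
S(\g)\otimes K[t_1,\ldots,t_r]\longrightarrow
\gr U(\g)\otimes K[t_1,\ldots,t_r]\xrightarrow{\gr\psi}\Phi(S(\h))
\]
is the isomorphism \eqref{eq:grpsi}, and its first arrow is surjective. So
both arrows are isomorphisms. Thus $\g$ has the PBW property, and $\psi$
is an isomorphism of filtered algebras.

For $x\in\h_1$ we have $\partial(x^{[p]})=0$, and $\psi$ sends
$\bar x^p-\overline{x^{[p]}}$ to the image of $\xi(x)$. This element is
central and $p$-semilinear in $x$. So $\g$ is restricted.
\end{proof}

\subsection{The fibers over the $p$-center}\label{sec:faithful}

We call $(\h,\partial)$ {\em faithful} if there is a finite-dimensional
restricted $\h$-module $F$ in $\Rp$ such that $\g\to\uEnd(\Phi F)$ is
injective. If $\g$ has trivial center, one can take $F=\h$.

For $\eta\in\h^*$, let $K_\eta$ be the one-dimensional $Z$-module on which
$\xi(x)$ acts by $\eta(x)^p$. If $\eta(\partial\h)=0$, then $\eta$ is a
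morphism in $\Rp$, and $\Phi(\eta)$ is a $p$-character of $\g$. Every
$p$-character of $\g$ arises in this way.

\begin{theorem}\label{th:fiber}
Let $(\h,\partial)$ be faithful, and let $\eta\in\h^*$. Then
\[
\Phi(U(\h))\otimes_ZK_\eta\cong
\begin{cases}
U_{\Phi(\eta)}(\g)&\text{if }\eta(\partial\h)=0,\\
0&\text{otherwise}.
\end{cases}
\]
Moreover, $\bar x^{[p]}=\overline{x^{[p]}}$ for all $x\in\ker\partial$.
\end{theorem}

\begin{proof}
Let $x\in\partial\h$, and let $z$ be the image of $\xi(x)$ in
$\Phi(U(\h))$. We claim that $z=0$.

By Lemma~\ref{lem:sym}, the image of $z$ in $\Phi(S^p\h)$ vanishes. So $z$
has filtration degree $<p$, and in particular it lies in $U(\g)$. It is
primitive, because $\xi(x)$ is primitive and $\psi$ respects coproducts.
Now $S^k\g$ has no nonzero primitive elements for $2\le k<p$. Indeed, the
component $S^k\g\to\g\otimes S^{k-1}\g$ of the coproduct, followed by the
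product, is multiplication by $k$. Hence $z\in\g_0$. Since $\xi(x)$ kills
$F$, the element $z$ kills $\Phi F$. So $z=0$, as claimed.

If $\eta(\partial\h)\neq0$, the claim shows that the fiber is zero.
Otherwise we use \eqref{eq:h}. Taking the fiber imposes the relations
$t_i=\eta(y_i)^p$ and $\xi(\bar x)=\eta(x)^p$ for $x\in\h_1$, and no
others. The result is $U_{\Phi(\eta)}(\g)$. The last assertion also
follows from the claim, since $\ker\partial\subset\h_1\oplus\partial\h$.
\end{proof}

This proves Theorem~A. Together with Lemma~\ref{lem:Phi}(b), it gives the
following transfer principle.

\begin{corollary}\label{cor:transfer}
Let $(\h,\partial)$ be faithful. Let $Z'$ be a flat commutative
$Z$-algebra with zero action of $\partial$, and let
$U(\h)\otimes_ZZ'\cong B$ be an isomorphism of $Z'$-algebras in $\Rp$. Let
$z$ be a $K$-point of $Z'$ lying over $\eta$, where $\eta(\partial\h)=0$.
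Then
\[
U_{\Phi(\eta)}(\g)\cong\Phi(B)\otimes_{Z'}K_z.
\]
\end{corollary}

\begin{remark}
The functor $\Phi$ must be applied before passing to the fiber. For the
abelian Lie algebra $\h=J_2$ with zero $p$-map, each $L_n$ occurs once in
$U_0(\g)$ but twice in $\Phi(U_0(\h))$. So a theorem about $U_\eta(\h)$
alone does not transfer directly.
\end{remark}

\section{Proof of the KW Property with conical $p$-characters}
\label{sec:conical}

In this section $\g$ is any restricted Lie algebra in $\Ver$, and
$\chi\in\g_0^*$.

\subsection{A degeneration of $U_\chi(\g)$}\label{sec:degen}

Let $\cU=\cU(\g,\chi)$ be the $K[\ep]$-algebra generated by $\g$ subject
to the relations
\begin{align}
yy'-y'y&=\chi([y,y'])+\ep[y,y'],\label{eq:rel1}\\
y^p&=\ep^{p-1}y^{[p]}+\ep^{p-2}\chi(y^{[p]})\qquad(y\in\g_0).
\label{eq:rel2}
\end{align}
Write $\cU_c$ for its fiber at $\ep=c$. For $c\neq0$, the substitution
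$y\mapsto cy-c^{-1}\chi(y)$ turns these relations into those of
$U_{c^{-2}\chi}(\g)$. For $c=0$ we choose a complement to $\g_\chi$ in
$\g$ and use $p>2$. We obtain
\begin{equation}\label{eq:fibers}
\cU_c\cong U_{c^{-2}\chi}(\g)\quad(c\ne0),\qquad
\cU_0\cong\Ab(\g/\g_\chi)\otimes\Sb(\g_\chi).
\end{equation}

A graded section $\Sb(\g)\to T(\g)$ gives a surjection
$\Sb(\g)[\ep]\to\cU$. By \eqref{eq:pbw} it is bijective on the fiber at
every $c\ne0$, so its kernel is zero. Thus $\cU\cong\Sb(\g)[\ep]$ as a
$K[\ep]$-module.

\subsection{Lifting the Weyl algebra}

We call $\chi$ {\em conical} if each $t\chi$ with $t\in K^\times$ is
conjugate to $\chi$ under an automorphism of the restricted Lie algebra
$\g$.

\begin{theorem}\label{th:conical}
The pair $(\g,t\chi)$ has the KW Property for all but finitely many
$t\in K^\times$. In particular, if $\chi$ is conical, then $(\g,\chi)$ has
the KW Property.
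\end{theorem}

\begin{proof}
Put $A=\Ab(\g/\g_\chi)$. The pairs $(c,f)$, where $c\in K$ and
$f:A\to\cU_c$ is an algebra homomorphism, form a closed subscheme
$\mathcal Y$ of the affine space $K\times\Hom(A,\Sb(\g))$. By
\eqref{eq:fibers} it has a point $(0,f_0)$ for which the centralizer of
$A$ is $\Sb(\g_\chi)$.

The obstruction to lifting a homomorphism $A\to\cU/\ep^k\cU$ to
$\cU/\ep^{k+1}\cU$ lies in the Hochschild cohomology group
$H^2(A,\ep^k\cU/\ep^{k+1}\cU)$. As $\Ver$ is semisimple, this is an
$\mathrm{Ext}^2$ group in the category of $A$-bimodules. It vanishes by
Proposition~\ref{prop:weyl}(b). So $(0,f_0)$ extends to a
$K[[\ep]]$-point of $\mathcal Y$. Hence it lies on an irreducible
component $\mathcal Y'$ which dominates the affine line. The image of
$\mathcal Y'$ contains all but finitely many $c\in K$.

For $(c,f)\in\mathcal Y'$, Proposition~\ref{prop:weyl}(b) gives
$\cU_c\cong A\otimes\cU_c^A$. It remains to identify the object $\cU_c^A$.
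A bimodule splitting of the product $A\otimes A\to A$ gives a natural
projection $M\to M^A$ for every $A$-bimodule $M$. So $\cU_c^A$ is the
image of an idempotent endomorphism of $\Sb(\g)$ which depends
algebraically on $(c,f)$. Its isomorphism class is therefore constant on
$\mathcal Y'$, and it equals that of $\Sb(\g_\chi)$. Now use
\eqref{eq:fibers}.
\end{proof}

\section{A reduction from general to conical $p$-characters}
\label{sec:reduction}

\subsection{A matrix algebra decomposition}\label{sec:setup}

Let $H$ be a connected reductive group with Lie algebra $\h$. We assume
that
\begin{enumerate}
\item[(i)] the derived subgroup of $H$ is simply connected, and $p$ is
good for $H$;
\item[(ii)] $H$ has a representation $F$ whose trace form $(\cdot,\cdot)$
on $\h$ is nondegenerate.
\end{enumerate}
These conditions imply the standard hypotheses of \cite{Jan1, Jan2}, and
they pass to Levi subgroups. They hold for $GL_N$, $Spin_N$ and $Sp_N$,
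with $F$ the natural module. They hold for the simply connected
exceptional groups in good characteristic, with $F=\h$.

Fix $e\in\h$ with $e^{[p]}=0$, and put $\partial=\ad e$ and $\g=\Phi(\h)$.
We regard $F$ as an object of $\Rp$ by means of $e$. The trace form of
$\Phi F$ on $\g$ is the image of $(\cdot,\cdot)$ under $\Phi$, so it is
nondegenerate. Hence $(\h,\partial)$ is faithful.

Let $\chi\in\g_0^*$. Write $\chi=\Phi(\eta)$ with $\eta=(x,\cdot)$, where
$x\in\h$ and $[e,x]=0$. Let $x=x_s+x_n$ be the Jordan decomposition. Since
$p$ is good, the centralizer $\lv$ of $x_s$ is the Lie algebra of a Levi
subgroup $L$. It contains $e$ and $x_n$. Choose opposite parabolic
subgroups $P=LN^+$ and $LN^-$, so that
\[
\h=\n^-\oplus\lv\oplus\n^+,\qquad \p=\lv\oplus\n^+.
\]
These decompositions are stable under $\partial$. The form $\eta$ vanishes
on $\n^\pm$, and $\ad x$ is invertible on $\n^\pm$. Put $\kk=\Phi(\lv)$
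and $Y=\Phi(\n^-)$. We keep the letters $\eta$ and $\chi$ for their
restrictions to subalgebras.

\begin{theorem}\label{th:morita}
There is an isomorphism of algebras
\[
U_\chi(\g)\cong\uEnd(\Sb(Y))\otimes U_\chi(\kk).
\]
\end{theorem}

For $e=0$ this is the theorem of Kac-Weisfeiler and Friedlander-Parshall
(\cite[Theorem~3.2]{FP}; see also \cite[Section~7.4]{Jan1}). It states
that $U_\eta(\h)\otimes_{U_\eta(\p)}-$ is an equivalence from
$U_\eta(\lv)$-modules to $U_\eta(\h)$-modules. We apply it to $-\eta$ and
dualize, and use it in the following form:
\begin{equation}\label{eq:FP}
\text{every $U_\eta(\h)$-module is isomorphic to }
\Hom_{U_\eta(\p)}(U_\eta(\h),M')
\end{equation}
for some $U_\eta(\lv)$-module $M'$, on which $\n^+$ acts by zero.

\subsection{Proof of Theorem~\ref{th:morita}}

For a smooth variety $\Omega$, let $D(\Omega)$ be its algebra of
crystalline differential operators. Recall from \cite[Section~1.3]{BMR}
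that, for $\Omega$ affine, its center is the algebra of functions on the
Frobenius twist of $T^*\Omega$. Under this identification $v^p-v^{[p]}$
corresponds to the symbol of $v$, for any vector field $v$.

The group $H$ acts on $H/N^+$ on the left, and this commutes with the
right action of $L$. So $\h$ acts on the open subset $N^-\times L$ by
right $L$-invariant vector fields, compatibly with $p$th powers. We obtain
a homomorphism into the invariant differential operators,
\[
\gamma:U(\h)\longrightarrow B:=D(N^-)\otimes U(\lv).
\]
Let $Z'\subset B$ be the tensor product of the center of $D(N^-)$ and the
$p$-center of $U(\lv)$. Then $B$ is free of rank $p^{\dim\h}$ over $Z'$.
The algebra $Z'$ consists of the functions on the Frobenius twist of
\[
T^*(N^-\times L)/L=N^-\times(\h/\n^+)^*.
\]
The map $\gamma$ sends $Z$ into $Z'$ by pulling back along the Frobenius
twist of the moment map $(g,\zeta)\mapsto\mathrm{Ad}^*(g)\zeta$. Let $z$
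be the $K$-point of $Z'$ corresponding to $(1,\eta)$. It lies over $\eta$.

\begin{lemma}\label{lem:etale}
There is $f\in Z'$ with $f(z)\ne0$ such that $Z'[f^{-1}]$ is flat over $Z$
and $\gamma$ induces an isomorphism
$U(\h)\otimes_ZZ'[f^{-1}]\cong B[f^{-1}]$.
\end{lemma}

\begin{proof}
The form $(\cdot,\cdot)$ identifies $(\h/\n^+)^*$ with $\p$. The
differential of the moment map at $(1,\eta)$ then becomes
\[
\n^-\oplus\p\longrightarrow\h,\qquad (y,y')\mapsto[y,x]+y'.
\]
It is bijective, so $Z\to Z'$ is \'etale at $z$.

Both $U(\h)\otimes_ZZ'$ and $B$ are free over $Z'$ of the same rank. So it
suffices to show that the map on fibers
$U_\eta(\h)\to B_z:=B\otimes_{Z'}K_z$ is injective.

Let $N_1^-$ be the Frobenius kernel of $N^-$, and let $M'$ be a
$U_\eta(\lv)$-module. Then $K[N^-_1]\otimes M'$ is a $B_z$-module. The
group $P$ preserves $\{1\}\times L$ and acts on it through $P/N^+=L$.
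Hence evaluation at the identity, $K[N_1^-]\otimes M'\to M'$, is a
homomorphism of $\p$-modules. By adjunction it gives an $\h$-module map
\[
K[N_1^-]\otimes M'\longrightarrow\Hom_{U_\eta(\p)}(U_\eta(\h),M')
=\Hom_K(U_0(\n^-),M').
\]
This is an isomorphism, because $K[N_1^-]$ is dual to $U_0(\n^-)$. By
\eqref{eq:FP}, the regular $U_\eta(\h)$-module is therefore the
restriction of a $B_z$-module. So $U_\eta(\h)\to B_z$ is injective.
\end{proof}

Let $\partial$ act on $B$ as the commutator with $\gamma(e)$. Then
$\gamma$ is equivariant, and $\partial$ kills $Z'$. The left action of
$l\in L$ on $N^-\times L$ is $(g,l')\mapsto(lgl^{-1},ll')$. So
$B=D(N^-)\otimes U(\lv)$ is a tensor product of algebras in $\Rp$, where
$\partial$ acts on $D(N^-)$ through conjugation on $N^-$. By
Lemma~\ref{lem:etale}, Corollary~\ref{cor:transfer} and
Lemma~\ref{lem:Phi}(b),
\[
U_\chi(\g)\cong\big(\Phi(D(N^-))\otimes\Phi(U(\lv))\big)\otimes_{Z'}K_z.
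\]
The fiber of the second factor is $U_\chi(\kk)$, by
Theorem~\ref{th:fiber} applied to $\lv$.

To compute the fiber of the first factor, define $\lambda:H\to\h$ by
$(\lambda(g),y)=\tr_F((g-1)y)$. This map is equivariant for conjugation,
and its differential at $1$ is the identity. Choose a cocharacter of the
center of $L$ whose weights on $\n^-$ are positive. Equivariance shows
that $\lambda(N^-)\subset\n^-$. The resulting map $K[\n^-]\to K[N^-]$ is a
homomorphism of positively graded polynomial algebras which is bijective
on cotangent spaces. So $N^-\cong\n^-$ as $L$-varieties.

Thus $D(N^-)$ is the Weyl algebra of $(\n^-)^*\oplus\n^-$. As an object of
$\Rp$ it is $S((\n^-)^*)\otimes S(\n^-)$, and at $z$ the $p$th powers of
all the generators vanish. By Lemma~\ref{lem:sym}, the fiber of
$\Phi(D(N^-))$ is $\Sb(Y^*)\otimes\Sb(Y)$. It is generated by
$Y\oplus Y^*$, and the defining relations of $\Ab(Y\oplus Y^*)$ hold in
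it. By Lemma~\ref{lem:weyl}(a) it is isomorphic to $\uEnd(\Sb(Y))$. This
proves Theorem~\ref{th:morita}. \qed

\subsection{Proof of the KW Property for $\g$}

\begin{theorem}\label{th:KW}
Let $\g=\Phi(\h)$ be as in Section~\ref{sec:setup}. Then $(\g,\chi)$ has
the KW Property for every $\chi\in\g_0^*$.
\end{theorem}

\begin{proof}
Let $\chi_s,\chi_n\in\kk_0^*$ be the images under $\Phi$ of the linear
forms $(x_s,\cdot)$ and $(x_n,\cdot)$ on $\lv$. The first of these forms
vanishes on $[\lv,\lv]$. This is the Lie algebra of the derived subgroup
of $L$, so it is a restricted ideal. Hence $\lv$ has a one-dimensional
module $\theta$ with $p$-character $(x_s,\cdot)$. The automorphism
$y\mapsto y+\Phi(\theta)(y)$ of $U(\kk)$ gives
$U_\chi(\kk)\cong U_{\chi_n}(\kk)$.

With respect to the form $\eta([\cdot,\cdot])$, the space $\n^-\oplus\n^+$
is nondegenerate and orthogonal to $\lv$. Therefore
$\g_\chi=\kk_{\chi_n}$, and by Theorem~\ref{th:morita}
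\begin{equation}\label{eq:red}
\g/\g_\chi\cong(Y\oplus Y^*)\oplus\kk/\kk_{\chi_n},\qquad
U_\chi(\g)\cong\Ab(Y\oplus Y^*)\otimes U_{\chi_n}(\kk).
\end{equation}
By Theorem~\ref{th:conical}, it remains to show that $\chi_n$ is conical.

Grade $\lv=\bigoplus_i\lv(i)$ by a cocharacter associated to $e$. By
\cite[Sections~5.8--5.11]{Jan2}, the centralizer $\lv_e$ lies in
nonnegative degrees, and $\lv(i)\subset[e,\lv]$ for $i>0$. Moreover
$\lv_e(0)=\Lie C$ for a reductive subgroup $C$ of $L$ which centralizes
$e$.

Write $x_n=x'+x''$, with $x'\in\Lie C$ and $x''$ of positive degree. Then
$x'$ is nilpotent. Since $x''\in[e,\lv]$, the form $(x'',\cdot)$ vanishes
on $\lv_e=\ker\partial$, so $\Phi$ kills it. Thus
$\chi_n=\Phi((x',\cdot))$. A nilpotent element of the Lie algebra of a
reductive group is conjugate to all its nonzero multiples
\cite[Section~2.10]{Jan2}. As $C$ acts on $\kk$ by restricted
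automorphisms, $\chi_n$ is conical.
\end{proof}

This proves Theorem~B. The following consequence concerns ordinary modules
only. For $e=0$ it is Premet's theorem.

\begin{corollary}\label{cor:Jordan}
Let $M$ be an ordinary $U_\eta(\h)$-module. Let $e\in\h$ satisfy
$e^{[p]}=0$ and $\eta([e,\h])=0$, and let $m_n$ be the number of Jordan
blocks of $e$ on $M$ of size $n$. Then
$\bigoplus_{n<p}L_n^{\oplus m_n}\cong S_{\Phi(\eta)}\otimes M'$ for some
$M'\in\Ver$. In particular,
\[
\sum_{n<p}m_n\frac{\sin(n\pi/p)}{\sin(\pi/p)}\ \in\
\wp^a\,2^{\lceil b/2\rceil}.
\]
\end{corollary}

\begin{proof}
Let $\partial$ act on $M$ by $e-\eta(e)$. Then $M$ is a $U(\h)$-module in
$\Rp$. So $\Phi M$ is a $\Phi(U(\h))$-module on which $Z$ acts through
$K_\eta$. Now apply Theorems~\ref{th:fiber} and \ref{th:KW}.
\end{proof}

\section{The minimal modules of classical Lie algebras}
\label{sec:minimal}

\subsection{The classical Lie algebras}

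Let $X=\bigoplus_nL_n\otimes M_n\in\Ver$. A {\em classical} Lie algebra
$\g$ is either $\gl(X)=\uEnd(X)$, or the subalgebra $\so(X)$ or $\spp(X)$
preserving a nondegenerate symmetric or skew-symmetric form on $X$. Each
is the semisimplification of the corresponding Lie algebra of
$\widetilde X=\bigoplus_nJ_n\otimes M_n$, so Section~\ref{sec:reduction}
applies to it.

The $p$-characters of $\g$ are the forms $\chi=\tr(x\,\cdot)$ with
$x\in\g_0$. Here $\g_0$ is the Lie algebra of the automorphism group of
$X$ (with its form), which is a product of classical groups. So $\chi$ is
conical when $x$ is nilpotent. By Proposition~\ref{prop:weyl}(a),
Theorem~C follows from the next result.

\begin{theorem}\label{th:min}
Let $\g$ be classical. For every $\chi\in\g_0^*$ there is an algebra
homomorphism $U_\chi(\g)\to\Ab(\g/\g_\chi)$.
\end{theorem}

Write $s(Y)=\FP\Sb(Y)$, so that $s(Y\oplus Y')=s(Y)s(Y')$. We shall use
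the following criterion.

\begin{lemma}\label{lem:size}
Let $U_\chi(\g)\to B$ be an algebra homomorphism, and suppose that
$\FP B=s(\g/\g_\chi)$. Then $B\cong\Ab(\g/\g_\chi)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:KW}, the algebra $A=\Ab(\g/\g_\chi)$ maps to $B$. So
$B\cong A\otimes B^A$. The algebra $B^A$ has Frobenius-Perron dimension
$1$, and hence equals $\one$.
\end{proof}

\subsection{Oscillator representations}

Let $\mathfrak a$ be a restricted Lie algebra in $\Ver$. Let $E$ be a
$U_0(\mathfrak a)$-module with an invariant symplectic form $\omega$. The
identification $\spp(E)\cong S^2E$, followed by symmetrization, gives a
Lie algebra homomorphism $\mu:\mathfrak a\to\Ab(E)$ with $[\mu(y),v]=yv$.

\begin{lemma}\label{lem:osc}
Let $w\in E_0$, and put $\chi_w(y)=\frac12\omega(yw,w)$. Then
$\nu(y)=\ep\mu(y)+yw$ defines an algebra homomorphism
$\cU(\mathfrak a,\chi_w)\to\Ab(E)[\ep]$.
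\end{lemma}

\begin{proof}
The invariance of $\omega$ gives
\begin{equation}\label{eq:form}
\chi_w([y,y'])=\omega(yw,y'w).
\end{equation}
The relation \eqref{eq:rel1} for $\nu$ follows.

Let $y\in\mathfrak a_0$. The element $\mu(y)^p-\mu(y^{[p]})$ commutes with
$E$, so it is a scalar by Proposition~\ref{prop:weyl}(b). The
anti-automorphism of $\Ab(E)$ given by $v\mapsto\sqrt{-1}\,v$ changes its
sign. So it is zero.

Now apply Jacobson's formula to $u=\ep\mu(y)$ and $v=yw$. We have $v^p=0$,
and commutators of elements of $E_0$ are scalars. Hence
\begin{align*}
(u+v)^p&=u^p+(\ad u)^{p-1}v+\tfrac12[v,(\ad u)^{p-2}v]\\
&=\ep^p\mu(y^{[p]})+\ep^{p-1}y^{[p]}w
+\tfrac12\ep^{p-2}\omega(yw,y^{p-1}w)\\
&=\ep^{p-1}\nu(y^{[p]})+\ep^{p-2}\chi_w(y^{[p]}).
\end{align*}
This is the relation \eqref{eq:rel2}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:min}}

Let $\chi=\tr(x\,\cdot)$. The element $x$ acts on the spaces $M_n$, and so
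on $\widetilde X$. For this lift, the Lie algebra $\kk$ of
Section~\ref{sec:setup} is the centralizer of $x_s$ in $\g$. It is a
direct sum of classical Lie algebras. By \eqref{eq:red} we may therefore
assume that $x$ is nilpotent. Put $V=\g/\g_\chi$, and write $[\,\cdot\,]$
for classes in the Grothendieck group of $\Ver$.

\medskip

{\em The case $\g=\gl(X)$.} Let $\p$ be the stabilizer of the flag of
subobjects $\ker x^i$, and put $X_i=\ker x^i/\ker x^{i-1}$. The operator
$\ad x$ acts on $\g=\bigoplus_{m,n}\uHom(L_m,L_n)\otimes\Hom(M_m,M_n)$
through the second factors, and its kernel is $\g_\chi$. The usual count
of intertwiners between nilpotent operators gives
$[\g_\chi]=\sum_i[\gl(X_i)]$. Hence $[V]=2[\g/\p]$.

Since $\chi$ vanishes on $\p$, we can form the induced module
$M=U_\chi(\g)\otimes_{U_0(\p)}\one$. As an object it is $\Sb(\g/\p)$. So
Lemma~\ref{lem:size} applies to $B=\uEnd(M)$.

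\medskip

{\em The cases $\g=\so(X)$ and $\g=\spp(X)$.} We treat these together, by
induction on the length of $X$. For $x=0$ the trivial module suffices, so
let $x\neq0$. Let $\beta$ be the form on $X$, with symmetry sign
$\sigma=\pm1$.

The object $X'=xX$ has smaller length than $X$. It carries the
nondegenerate form $\beta'(xu,xv)=\beta(u,xv)$, whose sign is $-\sigma$.
Let $\g'$ be the corresponding classical Lie algebra. The restriction $x'$
of $x$ to $X'$ is a nilpotent element of $\g'_0$.

The Lie algebra $\mathfrak a=\g\oplus\g'$ acts on $E=\uHom(X',X)$. It
preserves the symplectic form
$\omega(\varphi,\varphi')=\tr(\varphi^*\varphi')$, where
$\beta'(\varphi^*u,v)=\beta(u,\varphi v)$. Let $w\in E_0$ be the inclusion
of $X'$. Then $ww^*=x$ and $w^*w=x'$. So the restrictions of $\chi_w$ to
$\g$ and $\g'$ are nonzero multiples of $\chi$ and of
$\chi'=\tr(x'\,\cdot)$. Put $V'=\g'/\g'_{\chi'}$.

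We first show that
\begin{equation}\label{eq:KP}
[V]=[E]+[V']-2[\g'].
\end{equation}
Let $T$ and $T'$ be the images of $\g$ and $\g'$ under the map
$\mathfrak a\to E$, $y\mapsto yw$. As $w$ is injective, $T'\cong\g'$. By
means of $\beta$, identify $E$ with the object of pairings between $X'$
and $X$. Then $T'^{\perp}$ consists of the pairings whose restriction to
$X'\otimes X'$ has sign $-\sigma$. Similarly $\g$ consists of the forms of
sign $-\sigma$ on $X$, and the map $\g\to E$ is restriction. Since $X'$ is
a direct summand of $X$, it follows that $T=T'^\perp$. So $[T]+[T']=[E]$.
By \eqref{eq:form}, $V\cong T/(T\cap T')$ and $V'\cong T'/(T\cap T')$.
This gives \eqref{eq:KP}.

Next put $A=\Ab(E)$, and choose a complement $E=T'\oplus E''$. Lift
$\Sb(E'')$ to $A$ by a graded section of $T(E'')\to\Sb(E'')$. By
Lemma~\ref{lem:osc} we have a multiplication map
\[
\Sb(E'')\otimes\cU(\g',\chi_w)\longrightarrow A[\ep].
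\]
At $\ep=0$ it is an isomorphism, because its associated graded map is
$\Sb(E'')\otimes\Sb(T')\cong\Sb(E)$. So it is an isomorphism at some
$\ep=c\neq0$.

We specialize to $\ep=c$, and use \eqref{eq:fibers} together with the fact
that $\chi$ and $\chi'$ are conical. We obtain homomorphisms from
$U_\chi(\g)$ and $U_{\chi'}(\g')$ to $A$ with commuting images, such that
$A\cong\Sb(E'')\otimes U_{\chi'}(\g')$ as a right
$U_{\chi'}(\g')$-module.

By induction there is a homomorphism $U_{\chi'}(\g')\to A':=\Ab(V')$. Form
the $(A,A')$-bimodule
\[
M=A\otimes_{U_{\chi'}(\g')}A',\qquad \FP M=s(E)\,s(V')/s(\g').
\]
The algebra $A\otimes A'^{op}$ is a reduced Weyl algebra. Let $B$ be its
centralizer in $\uEnd(M)$. By Proposition~\ref{prop:weyl}(b) and
\eqref{eq:KP},
\[
\FP B=\frac{(\FP M)^2}{s(E)\,s(V')}=\frac{s(E)\,s(V')}{s(\g')^2}=s(V).
\]
Right multiplication by $U_\chi(\g)$ on the factor $A$ gives a
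homomorphism $U_\chi(\g)\to B^{op}$. Lemma~\ref{lem:size} completes the
proof. \qed

\subsection{Examples}

\begin{example}
Let $\g=\gl(\one\oplus L_n)$, and let $x$ act on the two summands by
distinct scalars. Then $\g/\g_\chi=L_n^{\oplus2}$, and the minimal modules
have the size of $\Sb(L_n)$. For $n=1$ these are the $p$-dimensional
modules of $\gl_2$. For $n=p-1$ they are the $2$-dimensional modules of
$\gl(1|1)$. For $p=5$ and $n=3$ we have $\Sb(L_3)=\one\oplus L_3\oplus\one$.
Its Frobenius-Perron dimension is $(5+\sqrt5)/2$, which is $\sqrt5$ times
a unit.
\end{example}

\begin{example}
Let $p=5$ and $\g=\gl(L_2^{\oplus2})$, and let $x$ be a nonzero nilpotent
element of $\g_0=\gl_2$. Then $\g/\g_\chi=(\one\oplus L_3)^{\oplus2}$. The
Frobenius-Perron dimension of every $U_\chi(\g)$-module is divisible by
$5^{3/2}$, and its least nonzero value is $5(5+\sqrt5)/2$.
\end{example}

\begin{question}
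Does Theorem~\ref{th:min} hold for $\g=\Phi(\h)$ with $\h$ exceptional?
\end{question}

\end{document}
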